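\documentclass[preprint,10pt,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{The false discovery rate determines the multiple test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a multiple test monotone if lowering a $p$-value never withdraws the rejection of its own
hypothesis. We show that, for independent $p$-values, every monotone test is uniformly most powerful
for its own false discovery rate (FDR): a monotone test whose FDR is nowhere larger rejects a subset,
up to null sets. In particular, the FDR determines the test. If $N_0$ of $n$ null hypotheses are true,
the Benjamini Hochberg test is the greatest monotone test with $FDR\leq\alpha N_0/n$ and the only one
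with equality. Whenever a bound for the FDR in terms of $N_0$ admits a greatest monotone test, that
test is a Benjamini Hochberg test. We also construct adaptive tests with exact FDR from arbitrary
leave-one-out estimators of $N_0$, and we show that every monotone test arises in this way. Finally,
for $t$-tests of any family of non-collinear contrasts in a Gaussian linear model there is exactly one
monotone test with $FDR=\alpha N_0/n$ for all values of the parameters.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{Sec_Intro}

When many hypotheses are tested at once, the type I error is commonly measured by the false discovery
rate (FDR), the expected share of true null hypotheses among the rejected ones. The standard procedure
is the linear step up test of \cite{BH95}, the BH test. If $N_0$ of the $n$ null hypotheses are true
and the $p$-values are independent, then at level $\alpha$ it satisfies
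\begin{equation}\label{BHidentity}
 FDR=\frac{N_0}{n}\,\alpha
\end{equation}
whatever the distribution of the $p$-values of false null hypotheses, cf. \cite{FR01}. Under positive
regression dependence the relation holds with ``$\leq$'', cf. \cite{BY01}.

The factor $N_0/n$ has prompted many adaptive tests, which insert an estimator of $N_0$ into the
critical values. Finite sample FDR control has been proved by \cite{STS04}, \cite{BKY06},
\cite{Sarkar08}, \cite{BR09}, \cite{HJ16}, \cite{MLJ19}, \cite{GR26} and \cite{IWR26}, among others.
Uniform improvements of the BH test under the constraint $FDR\leq\alpha$ are due to \cite{SG17} and
\cite{Goeman26}. These results start from a test of a given form and bound its FDR. We are concerned
with the reverse question. If the FDR is prescribed as a function of the underlying distribution, which
tests have this FDR, and is one of them the best?

The closest earlier answers concern step up tests. \cite{HJ16} proved a converse of the BH Theorem:
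within their class of adaptive step up tests only the BH test satisfies (\ref{BHidentity}).
\cite{GuoRao08} showed that the BH critical values are optimal among those of step up tests. Beyond
that class, \cite{RHPA22} computed optimal tests for small $n$, and \cite{Xu25} represented every FDR
controlling test by one e-value for each intersection hypothesis. \cite{SW26} obtained complete classes
for arbitrarily dependent e-values and noted that their results do not cover procedures based on
$p$-values.

Here we answer the question for all tests which are \emph{monotone} in the weak sense that lowering
$p_i$ alone never turns a rejection of the $i$-th hypothesis into an acceptance. Neither symmetry nor a
step wise structure is assumed, and $p_i$ may affect the other decisions in any way. The results hold
for every sample size, up to null sets.
\begin{itemize}
 \item[(i)] If the FDR of one monotone test nowhere exceeds that of another, then the first test
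 rejects a subset of what the second rejects (Theorem \ref{ThmUMP}). Thus every monotone test is
 uniformly most powerful for its own FDR and is determined by it.
 \item[(ii)] Arbitrary leave-one-out estimators of $N_0$ define a greatest test, and every monotone
 test is of this form. One condition on the estimators then describes all monotone tests with
 $FDR\leq\alpha$ (Theorem \ref{ThmExist} and Corollary \ref{CorAdaptive}).
 \item[(iii)] The BH test contains every monotone test with $FDR\leq\alpha N_0/n$, and no other test
 can play this role for any bound in terms of $N_0$ (Theorems \ref{ThmBH} and \ref{ThmOnlyBH}).
 \item[(iv)] In Gaussian linear models exactly one monotone test satisfies (\ref{BHidentity}), however
 the test statistics are correlated (Theorem \ref{ThmGauss}). The BH test itself need not control the
 FDR for correlated two-sided Gaussian tests, cf. \cite{Dobriban26} and \cite{Lei26}.
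\end{itemize}
We work with the conditional FDR contributions of \cite{FL22}, and the existence part of (ii) and (iv)
uses their recursive refinement. The new ingredient is the comparison principle of Theorem
\ref{ThmCompare}, which yields optimality and uniqueness. Its proof combines the sign argument of the
Neyman Pearson lemma with the fact that the shares of the rejected hypotheses add up to one. The
statement is reminiscent of the inverse isotonicity of demand for substitutes, cf. \cite{BGH13}.

Section \ref{Sec_Prelim} fixes the models and the notation. The comparison principle is the subject of
Section \ref{Sec_Compare}. It is applied to adaptive tests in Section \ref{Sec_Adaptive}, to the BH
test in Section \ref{Sec_Converse} and to Gaussian models in Section \ref{Sec_Gauss}. The proofs are
collected in Section \ref{Sec_Proofs}.

\section{Preliminaries}
\label{Sec_Prelim}

Consider $n\geq2$ null hypotheses $\mathcal H_1,\ldots,\mathcal H_n$ and data $X$ with values in a
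measurable space $\mathcal X$. Let $I_0$ be the index set of the true null hypotheses and $N_0=|I_0|$.
A multiple test is a measurable map $\varphi=(\varphi_1,\ldots,\varphi_n):\mathcal X\to\{0,1\}^n$, where
$\varphi_i=1$ means that $\mathcal H_i$ is rejected. Tests are not randomized. The inequality
$\chi\leq\varphi$ is meant componentwise and says that $\varphi$ contains all rejections of $\chi$. With
$$ R_\varphi=\sum_{j=1}^n\varphi_j \quad\mbox{and}\quad w_i^\varphi=\frac{\varphi_i}{R_\varphi\vee1} $$
we have $FDR(\varphi)=\sum_{i\in I_0}E(w_i^\varphi)$ and
\begin{equation}\label{Shares}
 \sum_{i=1}^n w_i^\varphi=1\{R_\varphi>0\}.
\end{equation}

Our main model is the {\bf Basic Independence (BI) Model} of \cite{HJ16}. The data are the $p$-values,
$X=p=(p_1,\ldots,p_n)\in[0,1]^n$. The true $p$-values $p_i$, $i\in I_0$, are i.i.d. uniform and
independent of the vector of false $p$-values. The joint distribution of the latter is arbitrary and may
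be a point mass. The set $I_0$ is fixed but unknown. A random $I_0$ is handled by conditioning. We write
$p_{-i}$ for $p$ without its $i$-th entry and $p^{(i)}$ for $p$ with $p_i$ replaced by $0$.

To treat dependent $p$-values at the same time, we isolate the two properties which are needed. Let
$P_0$ be a reference distribution on $\mathcal X$, with expectation $E_0$. For each $i$ let
$p_i:\mathcal X\to[0,1]$ be a $p$-value and let $S_i$ be a statistic with values in a Borel subset
$\mathcal S_i$ of a Euclidean space.
\begin{itemize}
 \item[(A1)] There is a Markov kernel $K_i$ which is the conditional distribution of $X$ given $S_i$,
 both under $P_0$ and whenever $\mathcal H_i$ is true. For every $s\in\mathcal S_i$, under $K_i(s,\cdot)$
 we have $S_i=s$ almost surely and $p_i$ is uniform on $[0,1]$.
 \item[(A2)] There is one function $g$ on $\mathcal X$ which for every $i$ can be written as
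 $g=h_i(p_i,S_i)$, where $h_i:[0,1]\times\mathcal S_i\to[0,\infty)$ is bounded, measurable and strictly
 decreasing in its first argument.
\end{itemize}
In the BI Model these hold with $S_i=p_{-i}$, $g=\sum_j(1-p_j)$ and the uniform distribution $P_0$ on
$[0,1]^n$. Throughout, ``a.e.'' refers to $P_0$, and for functions on $\mathcal S_i$ to the distribution
of $S_i$ under $P_0$. A statement which holds a.e. on $\mathcal X$ holds $K_i(s,\cdot)$-almost surely for
almost all $s$.

A test $\varphi$ is called {\bf monotone} if there are measurable thresholds
$\tau_i^\varphi:\mathcal S_i\to[0,1]$ with
\begin{equation}\label{Monotone}
 1\{p_i<\tau_i^\varphi(S_i)\}\leq\varphi_i\leq1\{p_i\leq\tau_i^\varphi(S_i)\},\quad i=1,\ldots,n.
\end{equation}
Then $\tau_i^\varphi(s)=\int\varphi_i\,dK_i(s,\cdot)$. Hence two monotone tests are ordered a.e. if and
only if their thresholds are. In the BI Model, (\ref{Monotone}) says precisely that $\varphi_i$ is
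non-increasing in $p_i$. This covers all step up and step down tests with fixed critical values and the
usual adaptive tests, see Corollary \ref{CorAdaptive}(c).

The {\bf profile} of an arbitrary test $\varphi$ consists of the functions
\begin{equation}\label{Profile}
 a_i^\varphi(s)=\int w_i^\varphi\,dK_i(s,\cdot),\quad s\in\mathcal S_i,\ i=1,\ldots,n.
\end{equation}
By (A1),
\begin{equation}\label{FDRformula}
 FDR(\varphi)=\sum_{i\in I_0}E\big(a_i^\varphi(S_i)\big).
\end{equation}
In the BI Model, $a_i^\varphi(s)$ is the FDR when only $\mathcal H_i$ is true and the false $p$-values
are fixed at $s$.

Finally, for $\gamma\in[0,\infty)^n$ the weighted BH test $BH_\gamma$, cf. \cite{GRW06}, rejects
$\mathcal H_i$ if $p_i\leq\gamma_iR$, where
\begin{equation}\label{WeightedBH}
 R=\max\big\{k\in\{0,\ldots,n\}: \#\{j:p_j\leq\gamma_jk\}\geq k\big\}.
\end{equation}
It makes exactly $R$ rejections. The choice $\gamma_i=\alpha/n$ gives the BH test at level
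$\alpha\geq0$, denoted by $BH(\alpha)$.

\section{Comparison of multiple tests}
\label{Sec_Compare}

A larger test need not have a larger FDR, because further rejections lower the shares $w_i$ of the
earlier ones. For instance, if only $\mathcal H_1$ is true, then always rejecting $\mathcal H_1$ alone
has FDR $1$, while always rejecting everything has FDR $1/n$. The opposite implication, from the FDR to
the rejections, turns out to be valid.

\begin{theorem}\label{ThmCompare}
Assume (A1) and (A2) and let $\varphi$ be a monotone test.\\
(a) Let $\psi$ be any test with $R_\psi\geq R_\varphi$ a.e. and $a_i^\psi\leq a_i^\varphi$ a.e. for all
$i$. Then $\psi=\varphi$ a.e.\\
(b) Let $\chi$ be a monotone test such that, for all $i$, $a_i^\chi\leq a_i^\varphi$ holds a.e. on the
set $\{\tau_i^\chi>\tau_i^\varphi\}$. Then $\chi\leq\varphi$ a.e.
\end{theorem}

In the BI Model the assumptions on the profiles can be read off from the FDR.

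\begin{theorem}\label{ThmUMP}
Consider the BI Model. Let $\varphi$ be a monotone test and let $\chi$ be a test with
\begin{equation}\label{FDRorder}
 FDR(\chi)\leq FDR(\varphi)
\end{equation}
whenever $N_0=1$ and the $p$-values are independent with Lebesgue densities.\\
(a) If $\chi$ is monotone, then $\chi\leq\varphi$ a.e. In particular, two monotone tests with the same
FDR under all these distributions agree a.e.\\
(b) If $R_\chi\geq R_\varphi$ a.e., then $\chi=\varphi$ a.e., whether or not $\chi$ is monotone.
\end{theorem}

The conclusion of (a) does not depend on a choice of power criterion. Under every distribution with a
Lebesgue density, $\varphi$ almost surely makes all discoveries of $\chi$. By (b), no test of any shape
can gain rejections over a monotone test without raising the FDR somewhere.

\section{Adaptive tests with exact FDR}
\label{Sec_Adaptive}

By Theorem \ref{ThmCompare} a monotone test is determined by its profile. We now prescribe the profile
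and recover the test. For a test $\chi$ put
\begin{equation}\label{Cost}
 C_i^\chi(t,s)=\int\frac{1\{p_i<t\}}{1+\sum_{j\neq i}\chi_j}\,dK_i(s,\cdot),\quad t\in[0,1].
\end{equation}
This is the $i$-th profile which results from the threshold $t$ when the other decisions are those of
$\chi$. Let $b=(b_1,\ldots,b_n)$ consist of measurable functions $b_i:\mathcal S_i\to[0,\infty)$. Start
with $\tau_i^0=0$ and define
\begin{equation}\label{Iteration}
 \varphi_i^k=1\{p_i<\tau_i^k(S_i)\},\qquad
 \tau_i^{k+1}(s)=\max\big\{t\in[0,1]:C_i^{\varphi^k}(t,s)\leq b_i(s)\big\}.
\end{equation}
This is the recursive refinement of \cite{FL22}, applied to thresholds for the $p$-values themselves.

\begin{theorem}\label{ThmExist}
Assume (A1) and (A2).\\
(a) The tests $\varphi^k$ increase pointwise to a monotone test $\varphi^b$, with thresholds $\tau_i^b$.
The $i$-th profiles of all $\varphi^k$ and of $\varphi^b$ are at most $b_i$ everywhere, and
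\begin{equation}\label{Exact}
 a_i^{\varphi^b}(s)=b_i(s)\quad\mbox{whenever }\tau_i^b(s)<1\mbox{ or }b_i(s)\leq1/n.
\end{equation}
(b) Let $\chi$ be a monotone test. If $a_i^\chi\leq b_i$ a.e. for all $i$, then $\chi\leq\varphi^b$ a.e.
If $a_i^\chi\geq b_i$ a.e. on $\{\tau_i^\chi<1\}$ for all $i$, then $\chi\geq\varphi^b$ a.e.
\end{theorem}

Return to the BI Model, fix $0<\alpha<1$ and let $\hat n_{0,i}=\hat n_{0,i}(p_{-i})\in(0,\infty]$,
$i=1,\ldots,n$, be arbitrary measurable estimators of $N_0$. We call $\varphi^b$ with
$b_i=\alpha/\hat n_{0,i}$ their \emph{calibrated test}. Consider the condition
\begin{equation}\label{Condition}
 \sum_{i\in I_0}E\Big(\frac1{\hat n_{0,i}}\Big)\leq1\quad\mbox{for all distributions of the BI Model.}
\end{equation}

\begin{corollary}\label{CorAdaptive}
Consider the BI Model.\\
(a) The calibrated test satisfies
\begin{equation}\label{ExactFDR}
 FDR\leq\alpha\sum_{i\in I_0}E\Big(\frac1{\hat n_{0,i}}\Big),
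\end{equation}
with equality if $\hat n_{0,i}\geq\alpha n$ for all $i$. It contains a.e. every monotone test which
satisfies (\ref{ExactFDR}) for all distributions of the model.\\
(b) Under (\ref{Condition}) the calibrated test has $FDR\leq\alpha$. Conversely, every monotone test
with $FDR\leq\alpha$ in the BI Model is a.e. equal to the calibrated test of estimators which satisfy
(\ref{Condition}).\\
(c) Let $0<\lambda\leq1$ and let the estimator $\hat n_0(p)>0$ be non-decreasing in each $p_i$ on
$[0,\lambda]$. Then the step up test with critical values $(k\alpha/\hat n_0)\wedge\lambda$,
$k=1,\ldots,n$, is monotone and is contained a.e. in the calibrated test of
$\hat n_{0,i}=\hat n_0(p^{(i)})$.
\end{corollary}

Condition (\ref{Condition}) is known to be sufficient for step up tests in two situations. The first is
that of non-decreasing estimators, cf. \cite{Sarkar08} and \cite{BR09}. The second is that of estimators
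which ignore the positions of the $p$-values in $[0,\lambda]$, combined with the cap $\lambda$, cf.
\cite{HJ16}. Both fall under (c). \cite{IWR26} interpret (\ref{Condition}) by compound e-values, and
\cite{FL22} obtain the bound (\ref{ExactFDR}) for general estimators with tests that may need
randomization. Corollary \ref{CorAdaptive} shows that the bound is attained by a greatest test, without
any cap or shape restriction on the estimators, and that no monotone level $\alpha$ test lies outside
this scheme.

\begin{remark}
Each iterate $\varphi^k$ already satisfies (\ref{ExactFDR}), so the iteration may be stopped at any
step. Its evaluation requires nested integrals, however, and we do not have an efficient algorithm for
the limit for general $b$.
\end{remark}

\section{Converse Benjamini Hochberg Theorems}
\label{Sec_Converse}

Constant profiles lead to the BH test. This gives an optimality theorem, and a converse of
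(\ref{BHidentity}) which no longer presupposes a step up structure.

\begin{theorem}\label{ThmBH}
Consider the BI Model and let $0<\alpha<1$.\\
(a) Let $\varphi$ be a monotone test with $FDR\leq\alpha/n$ whenever $N_0=1$. Then
$\varphi\leq BH(\alpha)$ at every point of $[0,1]^n$. Thus $BH(\alpha)$ is the greatest monotone test
with $FDR\leq\alpha N_0/n$.\\
(b) Let $\varphi$ be a monotone test and let $\alpha_-$ and $\alpha_+$ be the infimum and the supremum
of $n\cdot FDR(\varphi)$ over all distributions with $N_0=1$. Then
$$ BH(\alpha_-)\leq\varphi\leq BH(\alpha_+)\quad\mbox{a.e.} $$
In particular, up to null sets $BH(\alpha)$ is the only monotone test which satisfies
(\ref{BHidentity}).\\
(c) Let $\varphi$ be a monotone test such that, for each $i$, the FDR has the same value $\gamma_i$
under all distributions with $I_0=\{i\}$. Then $\varphi=BH_\gamma$ a.e.\\
(d) Let $\psi$ be any test with $FDR\leq\alpha/n$ whenever $N_0=1$ and the false $p$-values are i.i.d.
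with a non-increasing density. If $R_\psi\geq R_{BH(\alpha)}$ a.e., then $\psi=BH(\alpha)$ a.e.
\end{theorem}

The distributions used in (a) are positively regression dependent on the true null hypothesis. Hence
the BH test is also the greatest monotone test for which the conclusion of the theorem of \cite{BY01}
holds. By (d), every uniform improvement of the BH test on a set of positive measure must give up the
bound $\alpha N_0/n$.

\begin{remark}\label{RemSharp}
(a) Monotonicity cannot be dropped in parts (a)--(c). The test which rejects all hypotheses if the
fractional part of $\sum_jp_j$ is at most $\alpha$, and none otherwise, satisfies (\ref{BHidentity}).\\
(b) Part (a) needs the unrestricted false $p$-values of the BI Model. The \v Sid\'ak test rejects
$\mathcal H_i$ if $p_i\leq t=1-(1-\alpha)^{1/n}$. Since $t>\alpha/n$, it is not contained in
$BH(\alpha)$. But if the false $p$-values are independent and stochastically smaller than uniform, then
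each true hypothesis contributes at most $tE(1/(1+Z))=\alpha/n$ to its FDR, where $Z$ is binomial with
parameters $n-1$ and $t$. Part (d) shows what remains true for such alternatives.
\end{remark}

The bound $\alpha N_0/n$ may look like one choice among many. Other bounding curves have been studied by
\cite{FGD12}. For $\beta:\{1,\ldots,n\}\to(0,1)$ let $\mathcal C_\beta$ be the class of monotone tests
with $FDR\leq\beta(N_0)$ for all distributions of the BI Model with $N_0\geq1$. A member of
$\mathcal C_\beta$ is called greatest if it contains every other member a.e.

\begin{theorem}\label{ThmOnlyBH}
The class $\mathcal C_\beta$ has a greatest member if and only if $\beta(k)\geq k\beta(1)$ for all $k$.
In this case the greatest member is a.e. equal to $BH(n\beta(1))$.
\end{theorem}

In particular, there is no greatest monotone test with $FDR\leq\alpha$. The choice between the
estimators in Corollary \ref{CorAdaptive} therefore cannot be avoided.

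\section{Gaussian linear models}
\label{Sec_Gauss}

Let $X\sim N(\theta,\sigma^2I_m)$ with $\theta$ in a linear subspace $L\subset\mathbb R^m$. Let
$c_1,\ldots,c_n\in L$ be unit vectors, no two of them collinear, and let
$\mathcal H_i:\langle c_i,\theta\rangle=0$. We consider three cases.
\begin{itemize}
 \item[(G1)] $\sigma$ is unknown, $\nu=m-\dim L\geq1$, and $p_i$ is the two-sided $p$-value of the
 usual $t$-statistic $T_i$ for $\mathcal H_i$.
 \item[(G2)] $\sigma=1$, $L=\mathbb R^m$, and $p_i=2(1-\Phi(|\langle c_i,X\rangle|))$.
 \item[(G3)] $\sigma=1$, $L=\mathbb R^m$, the $c_i$ are linearly independent,
 $\langle c_i,\theta\rangle\geq0$ for all $i$, and $p_i=1-\Phi(\langle c_i,X\rangle)$.
\end{itemize}
Here $\Phi$ is the standard normal distribution function. Case (G1) includes the coefficients of a
regression with any design of full rank and a residual degree of freedom. It also includes all pairwise
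comparisons in a balanced or unbalanced one-way layout. Cases (G2) and (G3) include $z$-tests with any
known nonsingular covariance matrix.

Let $\Pi_i$ be the orthogonal projection onto $L_i=\{\theta\in L:\langle c_i,\theta\rangle=0\}$. As in
\cite{FL22}, we condition on the statistic which is sufficient under $\mathcal H_i$, namely
$$ S_i=(\Pi_iX,\|X-\Pi_iX\|)\ \mbox{ in (G1)},\qquad S_i=\Pi_iX\ \mbox{ in (G2) and (G3)}, $$
and we put $P_0=N(0,I_m)$. A test is monotone if, given $S_i$, it rejects $\mathcal H_i$ when
$|\langle c_i,X\rangle|$ is large, or in (G3) when $\langle c_i,X\rangle$ is large. The conditional
acceptance regions are then intervals. This is the convexity property on which the admissibility of the
single tests $\varphi_i$ rests, cf. \cite{MT67} and \cite{CSX09}.

\begin{theorem}\label{ThmGauss}
Consider one of the models (G1)--(G3) and let $0<\alpha<1$.\\
(a) Two monotone tests whose FDRs agree at all parameters with $N_0=1$ are equal a.e.\\
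(b) There is a monotone test with $FDR=\alpha N_0/n$ for all values of the parameters, and it is unique
up to null sets. It contains a.e. every monotone test whose profile is at most $\alpha/n$.\\
(c) This test contains $BH(\alpha)$ a.e. in (G1) if the $c_i$ are orthogonal, and in (G3) if
$\langle c_i,c_j\rangle\geq0$ for all $i,j$. It equals $BH(\alpha)$ a.e. in (G2) and (G3) if the $c_i$
are orthogonal.
\end{theorem}

Thus (\ref{BHidentity}) and monotonicity single out one extension of the BH test to every such model.
The test is not randomized, and it always contains the Bonferroni test a.e. Apart from this and (c) we
make no claim about its power relative to other procedures under dependence.

\section{Proofs}
\label{Sec_Proofs}

{\sc Proof of Theorem \ref{ThmCompare}.}
(a) Put $D_i=w_i^\psi-w_i^\varphi$, $\tau_i=\tau_i^\varphi(S_i)$ and $g_i=h_i(\tau_i,S_i)$. By (A1) we
have $p_i\neq\tau_i$ a.e. On $\{p_i<\tau_i\}$ we have $w_i^\varphi=1/R_\varphi$, so that $D_i\leq0$ a.e.
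because $R_\psi\geq R_\varphi$. On this set $g>g_i$ by (A2). On $\{p_i>\tau_i\}$ we have
$w_i^\varphi=0$, so that $D_i\geq0$, and $g<g_i$. Hence
\begin{equation}\label{Sign}
 D_i\,(g-g_i)\leq0\quad\mbox{and}\quad g\neq g_i\quad\mbox{a.e.}
\end{equation}
Since $g_i$ is a bounded non-negative function of $S_i$,
$$ E_0(g_iD_i)=E_0\big(g_i\,(a_i^\psi(S_i)-a_i^\varphi(S_i))\big)\leq0. $$
On the other hand, (\ref{Shares}) gives $\sum_iD_i=1\{R_\psi>0\}-1\{R_\varphi>0\}\geq0$ a.e. Therefore
$$ 0\leq E_0\Big(g\sum_{i=1}^nD_i\Big)=\sum_{i=1}^nE_0\big(D_i(g-g_i)\big)+\sum_{i=1}^nE_0(g_iD_i). $$
All terms on the right are non-positive, so all of them vanish. By (\ref{Sign}) we get $D_i=0$ a.e. for
each $i$. Since $\varphi_i=1\{w_i^\varphi>0\}$ and likewise for $\psi$, the two tests agree a.e.

(b) Let $\psi_i=\max(\varphi_i,\chi_i)$, so that $R_\psi\geq\max(R_\varphi,R_\chi)$. Fix $i$ and $s$. If
$\tau_i^\chi(s)\leq\tau_i^\varphi(s)$, then $\psi_i=\varphi_i$ holds $K_i(s,\cdot)$-almost surely. There
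$w_i^\psi\leq w_i^\varphi$, and thus $a_i^\psi(s)\leq a_i^\varphi(s)$. If
$\tau_i^\chi(s)>\tau_i^\varphi(s)$, the same argument gives $a_i^\psi(s)\leq a_i^\chi(s)$, which by
assumption is at most $a_i^\varphi(s)$ for almost all such $s$. Part (a) now yields $\psi=\varphi$ a.e.,
that is, $\chi\leq\varphi$ a.e. $\hfill\square$

\par\bigskip
{\sc Proof of Theorem \ref{ThmUMP}.}
Let $I_0=\{i\}$ and let $p_{-i}$ be uniform on a cube $B\subset[0,1]^{n-1}$. By (\ref{FDRformula}) and
(\ref{FDRorder}), the average of $a_i^\chi-a_i^\varphi$ over $B$ is non-positive. As $B$ is arbitrary,
Lebesgue's differentiation theorem gives $a_i^\chi\leq a_i^\varphi$ a.e. Both claims follow from Theorem
\ref{ThmCompare}. $\hfill\square$

\par\bigskip
{\sc Proof of Theorem \ref{ThmExist}.}
(a) Since $p_i$ is uniform under $K_i(s,\cdot)$, every test $\chi$ satisfies $C_i^\chi(0,s)=0$ and
\begin{equation}\label{Slope}
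 \frac{t'-t}{n}\leq C_i^\chi(t',s)-C_i^\chi(t,s)\leq t'-t,\quad 0\leq t\leq t'\leq1.
\end{equation}
Hence the maximum in (\ref{Iteration}) exists, and the constraint holds with equality if the maximum is
below $1$. The thresholds are measurable because
$\{\tau_i^{k+1}\geq t\}=\{C_i^{\varphi^k}(t,\cdot)\leq b_i\}$. We shall repeatedly use that $C_i^\chi$ is
non-increasing in $\chi$, and that
\begin{equation}\label{ProfileCost}
 a_i^\chi(s)=C_i^\chi(\tau_i^\chi(s),s)\quad\mbox{for monotone }\chi.
\end{equation}

We have $\varphi^0=0\leq\varphi^1$. If $\varphi^{k-1}\leq\varphi^k$, then
$C_i^{\varphi^k}\leq C_i^{\varphi^{k-1}}$, and so $\tau_i^{k+1}\geq\tau_i^k$. By induction the thresholds
increase to limits $\tau_i^b$, and $\varphi_i^k$ increases pointwise to
$\varphi_i^b=1\{p_i<\tau_i^b(S_i)\}$. Moreover,
$$ a_i^{\varphi^{k+1}}(s)=C_i^{\varphi^{k+1}}(\tau_i^{k+1}(s),s)\leq C_i^{\varphi^k}(\tau_i^{k+1}(s),s)
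\leq b_i(s). $$
By dominated convergence,
$$ C_i^{\varphi^k}(\tau_i^{k+1}(s),s)=\int\frac{\varphi_i^{k+1}}{1+\sum_{j\neq i}\varphi_j^k}\,dK_i(s,\cdot)
\longrightarrow a_i^{\varphi^b}(s). $$
The left hand side is at most $b_i(s)$, and it equals $b_i(s)$ for all $k$ if $\tau_i^b(s)<1$. If
$\tau_i^b(s)=1$, then $a_i^{\varphi^b}(s)\geq1/n$ by (\ref{Slope}) and (\ref{ProfileCost}). This proves
(\ref{Exact}).

(b) On $\{\tau_i^\chi>\tau_i^b\}$ we have $\tau_i^b<1$. So the first assumption gives
$a_i^\chi\leq b_i=a_i^{\varphi^b}$ a.e. on this set. On $\{\tau_i^b>\tau_i^\chi\}$ we have
$\tau_i^\chi<1$. So the second assumption gives $a_i^{\varphi^b}\leq b_i\leq a_i^\chi$ a.e. on this set.
In both cases Theorem \ref{ThmCompare}(b) applies. $\hfill\square$

\par\bigskip
The following lemma records two standard computations.

\begin{lemma}\label{LemStandard}
(a) Assume (A1), let $\chi$ be monotone and fix $i$ and $s$. Suppose that $R_\chi=r(p_i)$ holds
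$K_i(s,\cdot)$-almost surely on $\{p_i<\tau_i^\chi(s)\}$, where $r\geq1$ is non-increasing and
$u\leq\kappa\,r(u)$ for $0<u<\tau_i^\chi(s)$ and some $\kappa\geq0$. Then $a_i^\chi(s)\leq\kappa$.\\
(b) In the BI Model $BH_\gamma$ is monotone, its profile is at most $\gamma$, and
$BH_\gamma=\varphi^b$ a.e. for $b\equiv\gamma$. For $\alpha<1$ the profile of $BH(\alpha)$ is
identically $\alpha/n$.
\end{lemma}

{\sc Proof.}
(a) For $0<v<\tau_i^\chi(s)$ we have $\int_0^v du/r(u)\leq v/r(v)\leq\kappa$. Let $v$ tend to
$\tau_i^\chi(s)$.

(b) Let $r_i\geq1$ be the value of (\ref{WeightedBH}) at $p^{(i)}$. It depends on $p_{-i}$ only, and
$R\leq r_i$. If $p_i>\gamma_ir_i$, then $\mathcal H_i$ is accepted. If $p_i\leq\gamma_ir_i$, then the
count in (\ref{WeightedBH}) at $k=r_i$ is the same for $p$ and $p^{(i)}$. So $R=r_i$, and $\mathcal H_i$
is rejected. Hence the threshold is $\min(\gamma_ir_i,1)$ and the profile is $\min(\gamma_i,1/r_i)$. The
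profile equals $\gamma_i$ where the threshold is below $1$, and Theorem \ref{ThmExist}(b) gives
$BH_\gamma=\varphi^b$ a.e. The last claim follows from $r_i\leq n$. $\hfill\square$

\par\bigskip
{\sc Proof of Corollary \ref{CorAdaptive}.}
(a) The bound and the case of equality follow from (\ref{FDRformula}) and Theorem \ref{ThmExist}(a). If
a monotone test satisfies (\ref{ExactFDR}), then point masses with $N_0=1$ show that its profile is at
most $b$. Now apply Theorem \ref{ThmExist}(b).

(b) The first claim follows from (a). If $\chi$ is monotone with $FDR\leq\alpha$, put
$\hat n_{0,i}=\alpha/a_i^\chi$. Then (\ref{Condition}) holds by (\ref{FDRformula}). Here $b_i=a_i^\chi$,
so both parts of Theorem \ref{ThmExist}(b) apply and give $\chi=\varphi^b$ a.e.

(c) If $\mathcal H_i$ is rejected, then $p_i\leq\lambda$. Lowering $p_i$ then raises no order statistic
and lowers no critical value. So neither the number $R$ of rejections nor the $R$-th critical value
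decreases, and $\mathcal H_i$ stays rejected. Thus the test is monotone, and as long as $\mathcal H_i$
is rejected, $R$ is non-increasing in $p_i$ and $p_i\leq\alpha R/\hat n_0(p^{(i)})$. By Lemma
\ref{LemStandard}(a) the $i$-th profile is at most $\alpha/\hat n_0(p^{(i)})$, and Theorem
\ref{ThmExist}(b) applies. $\hfill\square$

\par\bigskip
{\sc Proof of Theorem \ref{ThmBH}.}
(a) Point masses show that $a_i^\varphi\leq\alpha/n$ everywhere. Containment a.e. is then immediate from
Theorem \ref{ThmCompare}(b). To obtain it at every point we argue directly. Fix $x\in[0,1]^n$, and for
$J\subset\{1,\ldots,n\}$ let
$$ Q_J=\{y\in[0,1]^n: y_j\leq x_j\mbox{ for }j\in J,\ y_j=x_j\mbox{ for }j\notin J\}. $$
Put $J_0=\emptyset$ and $J_{k+1}=J_k\cup\{i:\varphi_i(y)=1\mbox{ for some }y\in Q_{J_k}\}$. These sets
increase to a set $J$, and on $Q_J$ the test rejects only hypotheses with index in $J$.

Let $i\in J$, say $i\in J_{k+1}\setminus J_k$, and choose $y\in Q_{J_k}$ with $\varphi_i(y)=1$. Then
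$y_i=x_i$. If we replace $y_i$ by any $u\leq x_i$, the new point lies in $Q_J$, and $\mathcal H_i$ is
still rejected. So $w_i^\varphi\geq1/|J|$ at this point. Integration over $u$ yields
$$ \frac{x_i}{|J|}\leq a_i^\varphi(y_{-i})\leq\frac{\alpha}{n}. $$
Thus $x_i\leq\alpha|J|/n$ for all $i\in J$, and at $x$ the BH test rejects all hypotheses with index in
$J$. The rejections of $\varphi$ at $x$ form the set $J_1\subset J$.

(b) We have $\alpha_-/n\leq a_i^\varphi\leq\alpha_+/n$ everywhere. Apply Theorem \ref{ThmExist}(b) and
Lemma \ref{LemStandard}(b) with the constants $\alpha_-/n$ and $\alpha_+/n$.

(c) Here $a_i^\varphi\equiv\gamma_i$, and the same two results give $\varphi=BH_\gamma$ a.e.

(d) Let $\varphi=BH(\alpha)$ and $D_i=w_i^\psi-w_i^\varphi$. Take $I_0=\{i\}$ and false $p$-values with
density $1+\epsilon(1-2x)$, where $0<\epsilon\leq1$. Since $FDR(\varphi)=\alpha/n$, we get
$$ f_i(\epsilon):=E_0\Big(D_i\prod_{j\neq i}\big(1+\epsilon(1-2p_j)\big)\Big)\leq0. $$
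Each $f_i$ is a polynomial, so $E_0(D_i)=f_i(0)\leq0$. As $\sum_iD_i\geq0$ a.e. by (\ref{Shares}), it
follows that $\sum_iD_i=0$ a.e. and that $f_i(0)=0$ for all $i$. Hence $f_i'(0)\leq0$, which means
$E_0(D_i\sum_{j\neq i}p_j)\geq0$. Summing over $i$ and using $\sum_iD_i=0$, we obtain
\begin{equation}\label{Means}
 E_0\Big(\sum_{i=1}^nD_i\,p_i\Big)\leq0.
\end{equation}
Up to a null set the $p$-values are distinct, and either both tests reject something or neither does. In
the first case $\sum_iD_ip_i$ is the mean of the $p$-values rejected by $\psi$ minus the mean of the
$R_\varphi$ smallest $p$-values. Since $R_\psi\geq R_\varphi$, this difference is non-negative, and it
vanishes only if $\psi=\varphi$. So (\ref{Means}) forces $\psi=\varphi$ a.e. $\hfill\square$

\par\bigskip
{\sc Proof of Theorem \ref{ThmOnlyBH}.}
If $\beta(k)\geq k\beta(1)$ for all $k$, then $n\beta(1)<1$. By Lemma \ref{LemStandard}(b) the test
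$BH(n\beta(1))$ belongs to $\mathcal C_\beta$, and it is greatest by Theorem \ref{ThmBH}(a).

Conversely, let $\varphi$ be a greatest member, with profile $a$ and thresholds $\tau$. Point masses
show that $a_i\leq\beta(1)$ everywhere. We prove that
\begin{equation}\label{Saturated}
 a_i\geq\beta(1)\quad\mbox{a.e. on }\{\tau_i<1\},\quad i=1,\ldots,n.
\end{equation}

(I) For $0<\delta<1$ let $\chi^\delta$ be the test $\varphi^b$ with $b=\delta a$. By Theorem
\ref{ThmExist}(b), $\chi^\delta\leq\chi^{\delta'}$ a.e. for $\delta<\delta'$. Fix a sequence
$\delta_l\uparrow1$ and let $\chi$ be a monotone test whose thresholds are the suprema of those of the
$\chi^{\delta_l}$. Then $\chi^{\delta_l}\to\chi$ a.e., and the profiles converge a.e. by dominated
convergence. By (\ref{Exact}) we get $a_j^\chi=a_j$ a.e. on $\{\tau_j^\chi<1\}$ for all $j$. Theorem
\ref{ThmCompare}(b) now shows that $\varphi\leq\chi$ a.e.

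(II) Fix $i$, $\delta$ and a cube $B\subset[0,1]^{n-1}$ with side length at most
$(1-\delta)\min_k\beta(k)$. Put $b_i=\beta(1)$ on $B$, $b_i=\delta a_i$ outside $B$, and
$b_j=\delta a_j$ for $j\neq i$. We claim that $\varphi^b\in\mathcal C_\beta$. For $N_0=1$ this is clear
from $b_j\leq\beta(1)$. Let $N_0=k\geq2$. At least one coordinate of $p_{-i}$ is then uniform, and
(\ref{FDRformula}) gives
$$ FDR(\varphi^b)\leq\delta\,FDR(\varphi)+P(p_{-i}\in B)\leq\delta\beta(k)+(1-\delta)\beta(k)=\beta(k). $$
Since $\varphi$ is greatest, $\varphi^b\leq\varphi$ a.e. Since $b\geq\delta a$, also
$\chi^\delta\leq\varphi^b$ a.e. For almost all $s\in B$ with $\tau_i(s)<1$ we therefore have
$\tau_i^b(s)\leq\tau_i(s)<1$, and (\ref{Exact}) and (\ref{ProfileCost}) yield
$$ \beta(1)=C_i^{\varphi^b}(\tau_i^b(s),s)\leq C_i^{\chi^\delta}(\tau_i(s),s). $$
Finitely many such cubes cover $[0,1]^{n-1}$. So $\beta(1)\leq C_i^{\chi^\delta}(\tau_i(s),s)$ holds for
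almost all $s$ with $\tau_i(s)<1$. Letting $\delta=\delta_l\uparrow1$ and using (I), we obtain for
almost all these $s$
$$ \beta(1)\leq C_i^{\chi}(\tau_i(s),s)\leq C_i^{\varphi}(\tau_i(s),s)=a_i(s). $$
This is (\ref{Saturated}).

(III) By (\ref{Saturated}), $a_i\leq\beta(1)$, Theorem \ref{ThmExist}(b) and Lemma
\ref{LemStandard}(b), we have $\varphi=BH(n\beta(1))$ a.e. Let all $p$-values, true or false, be i.i.d.
uniform, so that both tests have the same FDR. If $n\beta(1)\geq1$, all hypotheses are rejected, and for
$N_0=n$ the FDR is $1>\beta(n)$, which is impossible. Hence $n\beta(1)<1$, and for $N_0=k$ we get
$k\beta(1)=FDR(\varphi)\leq\beta(k)$. $\hfill\square$

\par\bigskip
{\sc Proof of Theorem \ref{ThmGauss}.}
All distributions of the three models are equivalent to $P_0$. In (G1) we remove the null set $L$ from
the sample space and write $\rho_i=\|X-\Pi_iX\|>0$.

(I) We verify (A1). In (G2) and (G3) let $K_i(s,\cdot)$ be the law of $s+Zc_i$ with $Z\sim N(0,1)$. In
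(G1) let $K_i((x,\rho),\cdot)$ be the law of $x+\rho W$, where $W$ is uniform on the unit sphere of
$L_i^\perp$, a space of dimension $\nu+1$. Under $\mathcal H_i$ and under $P_0$ the vector $X-\Pi_iX$ is
centered spherical normal on $L_i^\perp$ and independent of $\Pi_iX$. So these kernels are the required
conditional distributions. Under them $\langle c_i,X\rangle$ is standard normal in (G2) and (G3). In
(G1), $T_i=\sqrt\nu\langle c_i,W\rangle/(1-\langle c_i,W\rangle^2)^{1/2}$ has the $t_\nu$ distribution.
In each case $p_i$ is uniform.

(II) We verify (A2). Let $\Pi$ be the orthogonal projection onto $L$, and in (G3) choose $v$ with
$\langle v,c_i\rangle=1$ for all $i$. Define $G$ by
\begin{align*}
 G&=\|\Pi X\|^2=\|\Pi_iX\|^2+\rho_i^2\,\frac{T_i^2}{T_i^2+\nu} &&\mbox{in (G1)},\\
 G&=\|X\|^2=\|\Pi_iX\|^2+\langle c_i,X\rangle^2 &&\mbox{in (G2)},\\
 G&=\langle v,X\rangle=\langle v,\Pi_iX\rangle+\langle c_i,X\rangle &&\mbox{in (G3)}.
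\end{align*}
The first expression in each line does not depend on $i$. The second is a function of $(p_i,S_i)$ which
is strictly decreasing in $p_i$, and it extends to the endpoints of $[0,1]$ with values in
$[-\infty,\infty]$. Thus $g=\Phi(G)$ satisfies (A2).

(III) We prove (a). For $j\neq i$ the linear form $\langle c_j,\cdot\rangle$ does not vanish identically
on $L_i$, because $c_i$ and $c_j$ are not collinear. Hence the parameters $\theta$ with $I_0=\{i\}$ form
a non-empty open subset of $L_i$. In (G3) this holds by linear independence. The corresponding
distributions form an exponential family. In (G2) and (G3) its natural statistic is $\Pi_iX$ and its
natural parameter is $\theta$. In (G1) the natural statistic is $(\Pi_iX,\|X\|^2)$, a one-to-one
function of $S_i$, and the natural parameter is $(\theta/\sigma^2,-1/(2\sigma^2))$.

The natural statistic of an exponential family is complete if the set of natural parameters has interior
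points, cf. \cite{LR05}, Theorem 4.3.1. So $S_i$ is complete for the parameters with $I_0=\{i\}$. If two
tests have the same FDR at these parameters, then by (\ref{FDRformula}) their $i$-th profiles agree a.e.
Theorem \ref{ThmCompare}(b), applied in both directions, proves (a).

(IV) We prove (b). Take $b_i\equiv\alpha/n<1/n$. By (\ref{Exact}) the profile of $\varphi^b$ is
identically $\alpha/n$, and (\ref{FDRformula}) gives $FDR=\alpha N_0/n$ for all parameters. Uniqueness
follows from (a), and the containment from Theorem \ref{ThmExist}(b).

(V) We prove (c). Let $j\neq i$. In (G3),
$$ \langle c_j,X\rangle=\langle c_j,\Pi_iX\rangle+\langle c_i,c_j\rangle\langle c_i,X\rangle. $$
In (G1) with orthogonal $c_i$,
$$ T_j^2=\langle c_j,\Pi_iX\rangle^2\,\frac{T_i^2+\nu}{\rho_i^2}. $$
Under the stated assumptions, $p_j$ is therefore a non-decreasing function of $p_i$ for fixed $S_i$.
Lowering $p$-values can only enlarge the rejection set of the BH test. Hence the BH test is monotone,
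and for fixed $S_i$ its number $R$ of rejections is a non-increasing function of $p_i$. Since
$p_i\leq\alpha R/n$ whenever $\mathcal H_i$ is rejected, Lemma \ref{LemStandard}(a) bounds its profile
by $\alpha/n$, and (b) applies.

Finally, in (G2) and (G3) with orthogonal $c_i$ the $p$-values are independent and $p_{-i}$ is a
function of $S_i$. The BH test is then monotone and satisfies (\ref{BHidentity}) by Lemma
\ref{LemStandard}(b). So it is the unique test of (b). $\hfill\square$

\end{document}
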